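\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\eps{\varepsilon}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\bj{{\boldsymbol j}}
\def\Ex{\mathbf E}
\def\Pb{\mathbf P}
\def\mcA{\mathcal A}
\def\mcB{\mathcal B}
\def\mcF{\mathcal F}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Minimax rates in compound functional models: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider estimation, in Gaussian white noise, of a sum of $m$ smooth functions, each depending on at most $s$ unknown variables out of $d$. Dalalyan, Ingster and Tsybakov determined the non-asymptotic minimax rate of this problem and showed that it is attained adaptively. We give a short self-contained proof. Both terms of the lower bound come from one double counting argument, which replaces Fano's inequality, the Varshamov--Gilbert lemma and the packing of partitions. All constants are explicit. The proof also corrects the truncation in the original statement: if $L$ is the squared Sobolev radius, the rate saturates at $mL$ and not at $L$.
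\end{abstract}

\section{Introduction}

A function of many variables can be estimated accurately if it is a sum of a few components of low dimension. The compound model of Dalalyan, Ingster and Tsybakov \cite{DIT} formalizes this assumption, and contains both sparse additive regression and regression with few relevant covariates. The main result of \cite{DIT} is the minimax rate of estimation in this model. The hardest part of its proof is to bound from below the cost of not knowing which variables enter each component. This note shows that one only has to count the ways of adding a single component to a given function.

We work in the model $dY(\boldsymbol x)=f(\boldsymbol x)\,d\boldsymbol x+\eps\,dW(\boldsymbol x)$ on $[0,1]^d$, with known $\eps>0$. That is, the data are a Gaussian process $\{Y(\phi):\phi\in L^2([0,1]^d)\}$ with mean $\langle f,\phi\rangle$ and covariance $\eps^2\langle\phi,\phi'\rangle$. Its law is $\Pb_f$, and the corresponding expectation is $\Ex_f$.

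\subsection{Notation}

We write $\|\cdot\|_2$ for the norm of $L^2([0,1]^d)$, $|A|$ for the cardinality of a set $A$, and $[x]$ for the integer part of $x$. For $\bj\in\ZZ^d$, put $\supp(\bj)=\{i:j_i\ne0\}$ and $|\bj|_\infty=\max_i|j_i|$. Fix any orthonormal system $\{\varphi_\bj\}_{\bj\in\ZZ^d}$ with $\varphi_{\boldsymbol0}\equiv1$, for instance the tensor-product trigonometric basis, and set $\theta_\bj[g]=\langle g,\varphi_\bj\rangle$. The variables $Y_\bj=Y(\varphi_\bj)$ are independent and Gaussian, with means $\theta_\bj=\theta_\bj[f]$ and variance $\eps^2$. We will use the standard inequalities
\begin{equation}\label{binom}
\Big(\frac nk\Big)^k\le\binom nk\le\sum_{i=0}^k\binom ni\le\Big(\frac{en}k\Big)^k,\qquad 1\le k\le n.
\end{equation}

\subsection{Compound functional model}

For $V\subseteq\{1,\dots,d\}$, let $H_V$ be the closed span of $\{\varphi_\bj:\bj\ne\boldsymbol0,\ \supp(\bj)\subseteq V\}$. Given $\beta,L>0$, the Sobolev ball in $H_V$ is
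$$
W_V(\beta,L)=\Big\{g\in H_V:\ \sum\nolimits_\bj|\bj|_\infty^{2\beta}\,\theta_\bj[g]^2\le L\Big\}.
$$
Let $1\le s\le d$ and $m\ge1$. A \emph{structure} $\eta$ is a collection of $m$ distinct subsets of $\{1,\dots,d\}$, each with at most $s$ elements. Denote by $\mcB_{s,m}^d$ the set of all structures. For a non-empty $\tilde\mcB\subseteq\mcB_{s,m}^d$, define
$$
\mcF_\eta=\Big\{\bar f+\sum_{V\in\eta}f_V:\ \bar f\in\RR,\ f_V\in W_V(\beta,L)\Big\},\qquad
\mcF_{s,m}=\bigcup_{\eta\in\tilde\mcB}\mcF_\eta .
$$
The functions $f_V$ are called atoms. As in \cite{DIT}, the upper bound requires that, for a constant $C_*$,
\begin{equation}\label{cond}
\Big\|\sum_{V\in\eta}g_V\Big\|_2^2\le C_*\sum_{V\in\eta}\|g_V\|_2^2\qquad\text{for all }\eta\in\tilde\mcB\text{ and }g_V\in H_V .
\end{equation}
Let $\tilde\mcB_{s,m}^d$ be the set of structures whose members are pairwise disjoint. It satisfies (\ref{cond}) with $C_*=1$.

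\section{Overview of the results and relation to previous work}

Throughout, $L\ge\eps^2$. We use the abbreviations
$$
\tau=(L/\eps^2)^{1/(2\beta+s)}\ge1,\qquad D=\frac{d}{sm^{1/s}},
$$
so that $\eps^2\tau^s=L\tau^{-2\beta}=L^{s/(2\beta+s)}\eps^{4\beta/(2\beta+s)}$. The rate is
$$
\psi=\max\Big\{mL^{\frac s{2\beta+s}}\eps^{\frac{4\beta}{2\beta+s}},\ ms\eps^2\log\Big(\frac{e^3d}{sm^{1/s}}\Big)\Big\}\wedge mL .
$$
We construct an estimator $\widehat f_\eps$ that uses none of $s,m,\beta,L,\tilde\mcB$, and prove that
\begin{equation}\label{main}
\frac{\psi}{256}\ \le\ \inf_{\widetilde f}\sup_{f\in\mcF_{s,m}}\Ex_f\|\widetilde f-f\|_2^2\ \le\ \sup_{f\in\mcF_{s,m}}\Ex_f\|\widehat f_\eps-f\|_2^2\ \le\ (9^\beta C_*+9)\,\psi ,
\end{equation}
where the infimum is over all estimators. The upper bound holds for every $\tilde\mcB$ satisfying (\ref{cond}). The lower bound holds for $\tilde\mcB=\tilde\mcB_{s,m}^d$ and $d\ge sm$, which is the setting of the lower bounds in \cite{DIT}. Theorem~\ref{thm} and Propositions~\ref{prop1} and~\ref{prop2} below correspond to the results with the same numbers in the arXiv text of \cite{DIT}, to which all our comparisons refer.

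\begin{description}
\item[The statement.] In \cite{DIT} the rate is truncated at $L$, and the upper bound at $6L$. For large $m$ this cannot hold. By Proposition~\ref{prop1}, here or in \cite{DIT}, the minimax risk tends to infinity when $m\to\infty$, $d=sm$ and the other parameters are fixed. The argument for $6L$ uses $\|f-\bar f\|_2^2\le L$, whereas the class only guarantees $\|f-\bar f\|_2^2\le C_*mL$. We prove the result under both possible repairs. For the class as defined, the truncation is $mL$. If the constraint $\|f-\bar f\|_2^2\le L$ is added to the class, the original truncation is correct (Remark~\ref{rem:cap}).

\item[Upper bound.] We keep the method of \cite{DIT}, which is exponential weighting of projection estimators. We use one cut-off for all the atoms and give it a geometric prior, as is usual in model selection \cite{BM}. The analysis then needs no case distinction, and the two logarithmic conditions on $L$ in \cite[Theorem~1]{DIT} reduce to $L\ge\eps^2$. The underlying oracle inequality is due to Leung and Barron \cite{LB}. It is quoted in \cite{DIT}; we include its proof, which is brief for coordinate projections.

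\item[Lower bound.] This is where our proof is different. In \cite{DIT}, Fano's method is applied to two packing sets. One comes from the Varshamov--Gilbert lemma. The other lies in the space of collections of disjoint sets, and requires estimates of the size of this space and of its balls \cite[Lemmas~2 and~3]{DIT}. Packing arguments are also used by Raskutti, Wainwright and Yu \cite{RWY} for $s=1$, and by Yang and Tokdar \cite{YT} for random design, with constants depending on $s$. The form of Fano's inequality given by Duchi and Wainwright \cite{DW} avoids the packing, but still involves the sizes of the space and of its balls.

We argue instead one coefficient at a time, as in Assouad's lemma \cite{A}. For sparse vectors this is commonly done with independent blocks (see \cite{MJ}), or with independent Bernoulli coordinates and a remainder term for leaving the class \cite{BNST}. Here independence conflicts with the disjointness of the sets $V$. For example, assigning $d/m$ variables to each atom in advance replaces $D$ by $d/(sm)$, which loses the factor $\log m$ when $d=sm$ and $s\ge2$. Lemma~\ref{lem:low} needs no independence. It combines a two-point inequality of the type of Chapman and Robbins \cite{CR} and Brown and Low \cite{BL} with the occupancy identity for the hard-core model, familiar in combinatorics from the work of Davies, Jenssen, Perkins and Roberts \cite{DJPR}. We are not aware of an earlier use of this combination.
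\end{description}

Apart from elementary inequalities, the only facts used without proof are Gaussian integration by parts and the formula for the Gaussian likelihood ratio.

\section{The estimator and the upper bound}

The estimator is defined in two steps.

\begin{description}
\item[Models and prior.] For every $s\in\{1,\dots,d\}$, $m\ge1$, $\eta\in\mcB_{s,m}^d$ and integer $t\ge0$, the model $\alpha=(s,\eta,t)$ has the index set and prior weight
$$
S_\alpha=\bigcup_{V\in\eta}\{\bj:\supp(\bj)\subseteq V,\ |\bj|_\infty\le t\},\qquad
\pi_\alpha=\frac{e^{-s-m-t}}{|\mcB_{s,m}^d|}.
$$
We add the constant model, with $S_0=\{\boldsymbol0\}$ and $\pi_0=1/e$. The total weight is at most $1/e+e/(e-1)^3<1$.

\item[Aggregation.] Put
\begin{equation}\label{ewa}
U_\alpha=\sum_{\bj\in S_\alpha}(2\eps^2-Y_\bj^2),\qquad
w_\alpha=\frac{\pi_\alpha e^{-U_\alpha/(4\eps^2)}}{Z},\qquad
\widehat f_\eps=\sum_\alpha w_\alpha\sum_{\bj\in S_\alpha}Y_\bj\varphi_\bj ,
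\end{equation}
where $Z$ is such that $\sum_\alpha w_\alpha=1$, and the last series is summed coefficient by coefficient.
\end{description}

\begin{theorem}\label{thm}
Let $\beta>0$, $L\ge\eps^2$, and let $\tilde\mcB\subseteq\mcB_{s,m}^d$ satisfy (\ref{cond}). Then
$$
\sup_{f\in\mcF_{s,m}}\Ex_f\|\widehat f_\eps-f\|_2^2\le
(C_*mL+5\eps^2)\wedge m\Big\{(9^\beta C_*+5)L^{\frac s{2\beta+s}}\eps^{\frac{4\beta}{2\beta+s}}+4s\eps^2\log\Big(\frac{e^3d}{sm^{1/s}}\Big)\Big\}.
$$
\end{theorem}

\begin{proof}
We use the following oracle inequality, proved in Appendix~\ref{app:up}.

\begin{lemma}[Leung and Barron]\label{lem:up}
Let $(S_\alpha)$ be a countable family of finite subsets of $\ZZ^d$, with weights $\pi_\alpha>0$ of sum at most $1$. For every $f=\sum_\bj\theta_\bj\varphi_\bj$, the estimator (\ref{ewa}) is almost surely well defined and, for every $\alpha$,
\begin{equation}\label{oracle}
\Ex_f\|\widehat f_\eps-f\|_2^2\le\sum_{\bj\notin S_\alpha}\theta_\bj^2+\eps^2|S_\alpha|+4\eps^2\log(1/\pi_\alpha).
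\end{equation}
\end{lemma}

Let $f=\bar f+\sum_{V\in\eta}f_V\in\mcF_\eta$ with $\eta\in\tilde\mcB$. The constant model and (\ref{cond}) give
\begin{equation}\label{const}
\Ex_f\|\widehat f_\eps-f\|_2^2\le\|f-\bar f\|_2^2+5\eps^2\le C_*mL+5\eps^2 .
\end{equation}
Now take $\alpha=(s,\eta,t)$ with $t=[(\tau-1)/2]$, so that $2t+1\le\tau\le3(t+1)$. Then $|S_\alpha|\le m(2t+1)^s\le m\tau^s$. Let $g_V$ be the part of the expansion of $f_V$ with $|\bj|_\infty>t$. Since $f-\sum_Vg_V$ is spanned by $\{\varphi_\bj:\bj\in S_\alpha\}$, condition (\ref{cond}) yields
$$
\sum_{\bj\notin S_\alpha}\theta_\bj^2\le C_*\sum_{V\in\eta}\|g_V\|_2^2\le C_*mL(t+1)^{-2\beta}\le9^\beta C_*\,m\eps^2\tau^s .
$$
Two applications of (\ref{binom}) give $|\mcB_{s,m}^d|\le\big(\frac em(\frac{ed}s)^s\big)^m\le(e^2D)^{ms}$. As $s+m\le ms+1$ and $t+1\le m\tau^s$, we get
$$
\log(1/\pi_\alpha)\le m\tau^s+ms\log(e^3D).
$$
It remains to insert these three bounds in (\ref{oracle}).
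\end{proof}

The upper bound in (\ref{main}) follows, since $\eps^2\le mL$.

\begin{remark}
The proof also covers the aggregate of \cite{DIT}, with the constant model included and the penalty read as $2\eps^2|S_\alpha|$, as \cite{LB} requires. The conditions of \cite[Theorem~1]{DIT} imply $\tau\le\eps^{-2}$ and $\log(2\eps^{-2})\le\tau^s$. By the first inequality, the model with all cut-offs equal to $t$ belongs to the family used there. By the second, its prior weight satisfies $\log(1/\pi_\alpha)\le m\tau^s+ms\log(2e^3D)$. So the bound of Theorem~\ref{thm} holds for that estimator with $2e^3$ in place of $e^3$.
\end{remark}

\section{Lower bound}

All our test functions have the form
$$
f_A=a\sum_{\bj\in A}\varphi_\bj ,
$$
where $a>0$ and $A$ is a subset of a finite set $I\subset\ZZ^d$. A non-empty family $\mcA$ of subsets of $I$ is \emph{hereditary} if it contains every subset of each of its members. For $A\in\mcA$, let $N(A)$ be the number of $\bj\in I\setminus A$ such that $A\cup\{\bj\}\in\mcA$.

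\begin{lemma}\label{lem:low}
Let $\mcA$ be hereditary, and let $r\ge1$ and $k>0$ be real numbers such that
\begin{equation}\label{ext}
|A|+N(A)/r\ge k\qquad\text{for all }A\in\mcA .
\end{equation}
If $a^2\le\eps^2\log(er)$, then every estimator $\widetilde f$ satisfies
$\displaystyle\max_{A\in\mcA}\Ex_{f_A}\|\widetilde f-f_A\|_2^2\ge ka^2/8$.
\end{lemma}

The proof is in Appendix~\ref{app:low}. Its idea is to give $A$ a prior weight proportional to $r^{-|A|}$. Condition (\ref{ext}) forces the mean size of $A$ to be at least $k/2$, and each element of $A$ costs any estimator $a^2/4$ on average.

\subsection{Lower bound for known structure}

\begin{proposition}\label{prop1}
Let $L\ge\eps^2$, and let $\eta$ consist of $m$ sets of cardinality $s$.\footnote{Cardinality exactly $s$ is implicit in \cite[Proposition~1]{DIT}, whose proof takes $V=\{1,\dots,s\}$. Smaller sets give a faster rate.} Then
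$$
\inf_{\widetilde f}\sup_{f\in\mcF_\eta}\Ex_f\|\widetilde f-f\|_2^2\ge\frac18\,mL^{\frac s{2\beta+s}}\eps^{\frac{4\beta}{2\beta+s}} .
$$
\end{proposition}

\begin{proof}
Let $I=\{\bj:\supp(\bj)\in\eta,\ |\bj|_\infty\le\tau\}$. Each $V\in\eta$ is the support of exactly $n=(2[\tau])^s\ge\tau^s$ elements of $I$. Take $a^2=\eps^2\tau^s/n\le\eps^2$. For any $A\subseteq I$, group the terms of $f_A$ by support. Each group has Sobolev sum at most $\tau^{2\beta}na^2=L$, so $f_A\in\mcF_\eta$. The family of all subsets of $I$ satisfies (\ref{ext}) with $r=1$ and $k=mn$. Lemma~\ref{lem:low} gives the bound $mna^2/8=m\eps^2\tau^s/8$.
\end{proof}

\subsection{Lower bound for unknown structure}

\begin{proposition}\label{prop2}
Let $d\ge sm$ and $\tilde\mcB=\tilde\mcB_{s,m}^d$. Then
$$
\inf_{\widetilde f}\sup_{f\in\mcF_{s,m}}\Ex_f\|\widetilde f-f\|_2^2\ge\frac1{256}\min\Big\{mL,\ ms\eps^2\log\Big(\frac{e^3d}{sm^{1/s}}\Big)\Big\}.
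$$
\end{proposition}

\begin{proof}
Let $I$ be the set of $\bj\in\{-1,0,1\}^d$ with exactly $s$ non-zero entries. Let $\mcA$ consist of the sets of at most $m$ elements of $I$ with pairwise disjoint supports. This family is hereditary. Take
$$
k=m/4,\qquad r=(3D/2)^s,\qquad a^2=\min\big\{L,\ \tfrac18\,s\eps^2\log(e^3D)\big\}.
$$
Since $D\ge1$ and $e^3<(3/2)^8$, we have $r\ge1$ and $a^2\le\eps^2\log r$. For $A\in\mcA$, each term $a\varphi_\bj$ of $f_A$ lies in $W_{\supp(\bj)}(\beta,L)$, because $a^2\le L$. As $d\ge sm$, the supports can be completed to $m$ disjoint sets of size $s$, the added atoms being zero. Hence $f_A\in\mcF_{s,m}$.

Condition (\ref{ext}) is trivial if $|A|\ge m/4$. Otherwise, $A$ leaves $d'=d-s|A|\ge\max(s,3d/4)$ variables unused. An extension of $A$ is a choice of $s$ of these variables and of $s$ signs, so that
$$
N(A)=2^s\binom{d'}s\ge\Big(\frac{2d'}s\Big)^s\ge\Big(\frac{3d}{2s}\Big)^s=mr .
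$$
Thus (\ref{ext}) holds, and Lemma~\ref{lem:low} gives the bound $ma^2/32$.
\end{proof}

Since $\eps^2\tau^s\le L$, the larger of the bounds in Propositions~\ref{prop1} and~\ref{prop2} is at least $\psi/256$. This completes the proof of (\ref{main}).

\begin{remark}\label{rem:cap}
On the subclass $\{f\in\mcF_{s,m}:\|f-\bar f\|_2^2\le L\}$ the minimax rate is $\psi\wedge L$, which is the rate stated in \cite{DIT}. Indeed, on this subclass (\ref{const}) bounds the risk by $6L$. In both propositions $\|f_A\|_2^2\le4ka^2$. Replacing $a^2$ by $\min\{a^2,L/(4k)\}$ therefore puts all the $f_A$ in the subclass, and Lemma~\ref{lem:low} gives the lower bound $\min\{ka^2/8,L/32\}$.
\end{remark}

\section{Discussion and outlook}

The two terms of the rate are two instances of Lemma~\ref{lem:low}. With $r=1$ and the full cube, the lemma is a form of Assouad's bound and yields the nonparametric term. For disjoint supports, it explains the expression $d/(sm^{1/s})$. Up to a factor exponential in $s$, one more atom can be placed in $(d/s)^s$ positions, and $m$ atoms compete for them. Each atom costs $\eps^2$ times the logarithm of the ratio, and $\log\big((d/s)^s/m\big)=s\log D$. Only orthonormality of the $\varphi_\bj$ is used, so the lower bounds are not restricted to the trigonometric basis.

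We have not tried to optimize the constants. The estimator, like that of \cite{DIT}, averages over all structures, and this note does not address the question raised there of attaining the rate by a tractable procedure.

\appendix
\section*{Appendix}

\section{Proof of Lemma~\ref{lem:up}}\label{app:up}

We follow the argument of \cite{LB}. Suppose first that the family is finite. The $\bj$th coefficient of $\widehat f_\eps$ is $p_\bj Y_\bj$, where $p_\bj=\sum_{\alpha:\,\bj\in S_\alpha}w_\alpha$. As a function of $y=Y_\bj$, the other observations being fixed,
$$
p_\bj=\frac{c\,e^{y^2/(4\eps^2)}}{c\,e^{y^2/(4\eps^2)}+c'}\quad\text{with }c,c'\ge0,\qquad\text{so that}\qquad
\frac{\partial p_\bj}{\partial y}=\frac{y\,p_\bj(1-p_\bj)}{2\eps^2}.
$$
Gaussian integration by parts states that $\Ex_f[(Y_\bj-\theta_\bj)h(Y_\bj)]=\eps^2\Ex_f[h'(Y_\bj)]$ for smooth $h$ with polynomially bounded derivative. For $h(y)=yp_\bj$ it gives
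$$
2\,\Ex_f[(Y_\bj-\theta_\bj)p_\bj Y_\bj]=\Ex_f[2\eps^2p_\bj+p_\bj(1-p_\bj)Y_\bj^2].
$$
Since $(pY-\theta)^2=\theta^2+(p^2-2p)Y^2+2(Y-\theta)pY$, we obtain
$\Ex_f(p_\bj Y_\bj-\theta_\bj)^2=\theta_\bj^2+\Ex_f[p_\bj(2\eps^2-Y_\bj^2)]$. Summing over $\bj$,
$$
\Ex_f\|\widehat f_\eps-f\|_2^2=\|f\|_2^2+\Ex_f\sum\nolimits_\gamma w_\gamma U_\gamma .
$$
Using in turn Jensen's inequality, $\sum_\gamma\pi_\gamma\le1$ and $w_\alpha\le1$, we find
$$
\sum_\gamma w_\gamma\frac{U_\gamma}{4\eps^2}\le\log\sum_\gamma w_\gamma e^{U_\gamma/(4\eps^2)}\le\log\frac1Z\le\frac{U_\alpha}{4\eps^2}+\log\frac1{\pi_\alpha}.
$$
As $\Ex_fU_\alpha=\eps^2|S_\alpha|-\sum_{\bj\in S_\alpha}\theta_\bj^2$, this proves (\ref{oracle}).

For an infinite family, note that
$$
\Ex_fe^{-U_\alpha/(4\eps^2)}=\prod_{\bj\in S_\alpha}\sqrt{2/e}\;e^{\theta_\bj^2/(2\eps^2)}\le e^{\|f\|_2^2/(2\eps^2)} .
$$
Hence $Z<\infty$ almost surely, and each coefficient $p_\bj Y_\bj$ is the almost sure limit of its analogue built from the first $n$ models. By Fatou's lemma, $\Ex_f\sum_\bj(p_\bj Y_\bj-\theta_\bj)^2$ is bounded by the right-hand side of (\ref{oracle}). In particular, $\widehat f_\eps\in L^2$ almost surely. \qed

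\section{Proof of Lemma~\ref{lem:low}}\label{app:low}

Write $\Ex_A$ for $\Ex_{f_A}$. Let $R=\max_{A\in\mcA}\Ex_A\|\widetilde f-f_A\|_2^2$, which we may assume finite. Put $T_\bj=\theta_\bj[\widetilde f]$ and $R(A,\bj)=\Ex_A(T_\bj-\theta_\bj[f_A])^2$. By Bessel's inequality, $\sum_{\bj\in I}R(A,\bj)\le R$ for all $A\in\mcA$.

Call an \emph{edge} a pair $(A,B)$ of members of $\mcA$ such that $B=A\cup\{\bj\}$ for some $\bj\notin A$. The likelihood ratio along this edge is $d\Pb_{f_B}/d\Pb_{f_A}=\exp\{(aY_\bj-a^2/2)/\eps^2\}$. Its second moment under $\Pb_{f_A}$ is $e^{a^2/\eps^2}\le er$. By the Cauchy--Schwarz inequality, $b=\Ex_BT_\bj$ satisfies $b^2\le er\,\Ex_AT_\bj^2=er\,R(A,\bj)$. Therefore
$$
r\,R(A,\bj)+R(B,\bj)\ge\frac{b^2}e+(a-b)^2\ge\frac{a^2}{1+e}\ge\frac{a^2}4 .
$$
Multiply by $r^{-|B|}=r^{-|A|-1}$ and sum over the edges. A term $r^{-|C|}R(C,\bj)$ occurs at most once, because $C$ and $\bj$ determine the edge. Hence
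$$
R\sum_{C\in\mcA}r^{-|C|}\ge\frac{a^2}4\,G,\qquad\text{where}\quad G=\sum_{\text{edges }(A,B)}r^{-|B|}.
$$
We now compute $G$ in two ways. A set $C\in\mcA$ is the larger end of exactly $|C|$ edges, since $\mcA$ is hereditary, and the smaller end of exactly $N(C)$ edges. Thus
$$
G=\sum_{C\in\mcA}|C|\,r^{-|C|}=\sum_{C\in\mcA}\frac{N(C)}r\,r^{-|C|}.
$$
Adding these two expressions and using (\ref{ext}), we get $2G\ge k\sum_{C\in\mcA}r^{-|C|}$. It follows that $R\ge ka^2/8$. \qed

\end{document}
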